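\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\newcommand{\Nb}{\mathcal N_b}
\newcommand{\Na}{\mathcal N_a}
\newcommand{\D}{\mathcal D}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}

\title{\bf Quantization of a weakly nonideal Bose gas at zero temperature: all nonlinear corrections and exact integrals of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantization of a weakly nonideal Bose gas of about $N_0$ particles in a periodic box is considered beyond the first nonlinear correction. It is proved that for almost every positive-definite two-body potential the quasi-particle description is exact at excitation energies up to $c_0(\ln^2N_0/\ln\ln N_0)^{5/3}$, although the mean level spacing at such energies is smaller than any power of $1/N_0$. The particle number and the momentum are exactly diagonal, and the number of quasi-particles of each given energy is an exact integral of motion. The field operator is obtained to all orders, with error bounds that do not depend on time. The second nonlinear correction and the leading interaction Hamiltonian are presented.
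\end{abstract}

\section{Introduction}
Bogolyubov's theory \cite{Bog} describes the low-energy states of a weakly nonideal Bose gas as an ideal gas of quasi-particles. In its original form the theory does not conserve the particle number. This can be cured by fixing the particle number from the start \cite{GA,Gardiner,Castin} or by using a number-conserving ansatz for the ground state \cite{Leggett}.

Another method was proposed by Smolyakov \cite{S1,S2}. The Heisenberg field is expanded in $\beta=N_0^{-1/2}$, the linear approximation is completed by two nonoscillation modes (see also \cite{LY}), and the first nonlinear correction is added. In \cite{S2}, for a general two-body potential, a solution was found that satisfies the canonical commutation relations through the order $\beta$ and makes the particle number, the energy and the momentum diagonal through the order $\beta^0$. That calculation is formal, and the solution contains terms growing with time. The second correction and the interaction Hamiltonian were left as open problems.

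In the mathematical literature the same limit is called the mean-field regime. The Bogolyubov spectrum was justified in \cite{Seiringer,LNSS}. Bo\ss mann, Petrat and Seiringer \cite{BPS} expanded the eigenvalues and spectral projectors to all orders. Their result, which is the closest to the present one, concerns excitation energies of order one, and its constants depend on the gaps between the Bogolyubov levels. Expansions of the dynamics to all orders \cite{GV,BPPS} have errors that grow with time. Recently, an error $C\beta|t|$ was obtained for the linear approximation in a periodic box \cite{BBM}, and the first correction to the dispersion law was computed in \cite{DP}.

At higher energies the levels become dense, and the interaction could mix them completely. For the classical cubic Schr\"odinger equation near a plane wave, Faou, Gauckler and Lubich \cite{FGL} showed that the sums of actions over shells $|\vec k|=\textrm{const}$ are nearly conserved for polynomially long times. For quantum systems, the absence of mixing is known as localization in Fock space, and it has been studied by heuristic methods for electrons in quantum dots \cite{AGKL,GMP}.

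In the present paper it is proved that, for almost every positive-definite potential in the sense of Section~2, there is no such mixing at excitation energies up to
\begin{equation}\label{Lambda}
\Lambda=c_0\left(\frac{\ln^2N_0}{\ln\ln N_0}\right)^{5/3}.
\end{equation}
Namely, there is an isometry, close to the identity, that maps the Bogolyubov states of energy at most $\Lambda$ onto an invariant subspace of the full Hamiltonian. In this representation the particle number and the momentum are exactly diagonal, and the number of quasi-particles in each shell is exactly conserved. The energy and the field have expansions to all orders in $\beta$, and the error bound for the field is the same at all times. The mean level spacing at the energy \eqref{Lambda} is smaller than any power of $\beta$, so these statements do not follow from perturbation theory with a gap.

The proof uses the perturbation theory of Bloch and des Cloizeaux \cite{Bloch,dC}, carried to an order that grows with $N_0$. Small denominators are controlled by varying the Fourier coefficients of a potential, as in \cite{BG}. The remaining resonances are excluded by an estimate of Wegner's type \cite{Wegner}. This combination comes from the theory of localization \cite{FS,Imbrie}.

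The paper is organized as follows. Section~2 contains the setup, Section~3 the Hamiltonian for perturbations, and Section~4 the linear approximation. The higher orders are constructed in Section~5, and the exact solution in Section~6. In Section~7 the resulting integrals of motion and the field operator are presented. The limits of the result are discussed in the Conclusion. Operator estimates are proved in the Appendix.

\section{Setup}
We take a periodic box of size $L\times L\times L$ and use the units $\hbar=2m=1$, $L=2\pi$, so that the momenta are $j\in\mathbb Z^3$. Let $v_j$ be the Fourier coefficients of the potential, $g=v_0>0$. As in \cite{S2}, the condensate has the frequency $\omega$ and the particle number $N_0=\omega L^3/g$. With $u_j=\omega v_j/g$ and $\hat\Psi(\vec x)=L^{-3/2}\sum_j\psi_je^{ij\vec x}$, the Hamiltonian is
\begin{equation}\label{H}
\hat H=\sum_j|j|^2\psi_j^\dagger\psi_j+\frac{\beta^2}{2}\sum_{q,j,l}u_q\psi_{j+q}^\dagger\psi_{l-q}^\dagger\psi_l\psi_j .
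\end{equation}
The coefficients $u_j$ are kept fixed and the integer $N_0$ tends to infinity. The field $\hat\Psi(t,\vec x)=e^{i\hat Ht}\hat\Psi(\vec x)e^{-i\hat Ht}$ satisfies the canonical commutation relations exactly. The problem is to express it through quasi-particle operators.

For a potential $V(|\vec x|)$, the coefficient $u_j$ depends only on $s=|j|^2$. The values $s\ge1$ that occur will be called shells. We consider
\begin{equation}\label{pot}
u_j=w_s+\kappa\,\xi_s\,s^{-\alpha},\qquad w_s\ge0,\qquad\sum_{j\ne0}w_{|j|^2}<\infty,\qquad\kappa>0,\qquad\alpha>\frac32,
\end{equation}
where $\xi_s\in[0,1]$. ``Almost every'' refers to the product Lebesgue measure for $\xi=(\xi_s)$. The sequence $w$ is arbitrary and $\kappa$ can be arbitrarily small. Thus, every radial potential with nonnegative summable Fourier coefficients is a uniform limit of the potentials to which the result applies.

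Let us put
\begin{equation}
\ell=\ln N_0,\qquad M=\ell^4,\qquad X=\beta(N-N_0),
\end{equation}
where $N$ is the particle number. All $N$ with $|X|\le M$ will be considered. The positive constants $C,c$ depend only on $w,\kappa,\alpha$, and $N_0$ is always assumed to be large enough. The constant $c_0$ in \eqref{Lambda} will be fixed in Section~5.1.

\section{Hamiltonian for perturbations}
At fixed $N$, a basis state is determined by the occupation numbers of the modes $j\neq0$. Following \cite{GA,LNSS}, we identify the $N$-particle space with the subspace $\Nb\le N$ of the Fock space $\mathcal F$ of these modes. Here $b_j$ are the annihilation operators in $\mathcal F$ and $\Nb=\sum b_j^\dagger b_j$. From now on all momentum indices are nonzero. The field takes the form
\begin{equation}\label{bare}
\hat\Psi(\vec x)=L^{-3/2}e^{i\beta Y}\Bigl(\sqrt{N-\Nb}+\sum_jb_je^{ij\vec x}\Bigr),
\end{equation}
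where $e^{i\beta Y}$ denotes the operator lowering $N$ by one. Formally $[X,Y]=i$, and $X$, $Y$ are the amplitudes of the nonoscillation modes.

Sorting the terms of \eqref{H} by the number of zero modes, we get
\begin{align}\label{Hh}
\hat H&=\frac{\omega\beta^2}{2}N(N-1)+e_B+h,\\\label{h}
h&=K+f_1K_1+\left(K_2f_2+\beta K_3f_3+\textrm{h.c.}\right)+\beta^2K_4-e_B,
\end{align}
where $e_B\le0$ is the constant defined in \eqref{H0} below,
\begin{align*}
&K=\sum|j|^2b_j^\dagger b_j,\qquad K_1=\sum u_jb_j^\dagger b_j,\qquad K_2=\frac12\sum u_jb_j^\dagger b_{-j}^\dagger,\\
&K_3=\sum u_qb_q^\dagger b_{l-q}^\dagger b_l,\qquad K_4=\frac12\sum u_qb_{j+q}^\dagger b_{l-q}^\dagger b_lb_j,\\
&f_1=\beta^2(N-\Nb)_+,\qquad f_2=\beta^2\sqrt{(N-\Nb)_+(N-\Nb-1)_+},\qquad f_3=\sqrt{f_1}.
\end{align*}
The positive parts extend $h$ to the whole of $\mathcal F$ and leave the physical subspace $\Nb\le N$ invariant.

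On the physical subspace, the terms of \eqref{H} with $q\ne0$ sum to $\frac{\beta^2}{2}\sum u_q(\rho_q^\dagger\rho_q-N)\ge-C$, where $\rho_q$ are the Fourier components of the density. On its complement, $h=K+\beta^2K_4-e_B$ and $K_4\ge-C\Nb\ge-CK$, see \eqref{K34}. Therefore,
\begin{equation}\label{lower}
h\ge\frac12K-C .
\end{equation}
In particular, the spectrum of $h$ is discrete, and all its eigenvectors with eigenvalues below $N/3$ are physical.

\section{Linear approximation}
Let $b_j=c_ja_j-d_ja_{-j}^\dagger$ with
\begin{equation}
\gamma_j=\sqrt{s(s+2u_j)},\qquad c_j\pm d_j=\left(\gamma_j/s\right)^{\pm1/2},\qquad s=|j|^2.
\end{equation}
Then $K+K_1+K_2+K_2^\dagger=H_0+e_B$, where
\begin{equation}\label{H0}
H_0=\sum_j\gamma_ja_j^\dagger a_j,\qquad e_B=\frac12\sum_j\left(\gamma_j-|j|^2-u_j\right).
\end{equation}
We write $\gamma_s$ for $\gamma_j$. One has
\begin{equation}\label{gamma}
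s\le\gamma_s\le C_0s,\qquad cs^{-\alpha}\le\frac{\partial\gamma_s}{\partial\xi_s}\le C.
\end{equation}
When $\xi$ is varied, we regard the operators $a_j$ as fixed and the operators $b_j$ as depending on $\xi$.

The shell numbers are
\begin{equation}
\hat J_s=\sum_{|j|^2=s}a_j^\dagger a_j,\qquad\Na=\sum_s\hat J_s .
\end{equation}
For a finitely supported sequence $J=(J_s)$, let $P_J$ be the projector onto the states with $\hat J_s=J_s$ for all $s$. It has finite rank, and $H_0P_J=E_JP_J$ with $E_J=\sum\gamma_sJ_s$.

There are at least $e^{c\sqrt\Lambda}$ labels $J$ with $E_J\le\Lambda$. Indeed, every $s\equiv1\pmod4$ is a shell, and one can put one quasi-particle into each shell of an arbitrary set of shells $s\le c\sqrt\Lambda$. Since $\sqrt\Lambda/\ell\to\infty$, the mean spacing of the levels $E_J$ is smaller than any power of $\beta$.

We will work in a somewhat larger set of labels. Since $\sum s\hat J_s\le H_0\le C(K+1)$, inequality \eqref{lower} gives $\langle\varphi,\sum s\hat J_s\varphi\rangle\le C_1\Lambda$, with $C_1\geq1$, for any unit vector $\varphi$ in the spectral subspace $h\le\Lambda+1$. Let
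\begin{equation}
\Lambda'=4C_1\Lambda,\qquad\mathcal J=\Bigl\{J:\ \sum sJ_s\le\Lambda'\Bigr\},\qquad P=\sum_{J\in\mathcal J}P_J .
\end{equation}
The set $\mathcal J$ does not depend on $\xi$ and contains all $J$ with $E_J\le\Lambda$. By Markov's inequality,
\begin{equation}\label{markov}
\|P\varphi\|^2\ge\frac34\qquad\textrm{for unit vectors $\varphi$ in the subspace }h\le\Lambda+1 .
\end{equation}
The rank $D$ of $P$ is at most $e^{t\Lambda'}\prod_j(1-e^{-t|j|^2})^{-1}\le e^{t\Lambda'+Ct^{-3/2}}$ for any $t>0$. Taking $t=\Lambda'^{\,-2/5}$, we obtain
\begin{equation}\label{dim}
D\le e^{C\Lambda^{3/5}}=\exp\left(Cc_0^{3/5}\ell^2/\ln\ell\right).
\end{equation}

Finally, we substitute $\beta^2(N-\Nb)=1+\beta X-\beta^2\Nb$ into \eqref{h} and expand in $\beta$ at fixed $X$. This gives the formal series $h=H_0+\sum_{n\ge1}\beta^nW_n$ with
\begin{align}\label{W1}
W_1&=X(K_1+K_2+K_2^\dagger)+K_3+K_3^\dagger,\\\label{W2}
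W_2&=K_4-\Nb K_1-\Bigl(K_2\bigl(\Nb+\tfrac12\bigr)+\textrm{h.c.}\Bigr)+\frac X2(K_3+K_3^\dagger).
\end{align}
Let $\|J-J'\|=\sum|J_s-J'_s|$. We say that $A$ has range $r$ if $P_{J'}AP_J=0$ for $\|J-J'\|>r$. Let $\partial$ be the derivative with respect to any one $\xi_s$, and let $I_M$ be the projector onto $\Na\le M$. It is shown in the Appendix that $W_n$ has range $3n$ and that, for $1\le n\le M$,
\begin{equation}\label{Wbounds}
\beta^n\left(\|W_nI_M\|+\|\partial W_nI_M\|\right)\le\varepsilon^n,\qquad\Bigl\|\Bigl(h-H_0-\sum_{k=1}^{n-1}\beta^kW_k\Bigr)I_M\Bigr\|\le\varepsilon^n,
\end{equation}
where $\varepsilon=C\beta M^3$.

\section{Higher orders}
\subsection{Small denominators}
Let $m=(m_s)\ne0$ be a finitely supported integer sequence, and let $m\cdot\gamma=\sum m_s\gamma_s$. If $m_s\ne0$, then by \eqref{gamma} the set where $|m\cdot\gamma|<t$ has measure at most $Cs^\alpha t$. Put $\tau=\alpha+2$. The sum $\sum_m\prod_s(2s)^{-2|m_s|}$ is finite, so the set where $|m\cdot\gamma|<t\prod_s(2s)^{-\tau|m_s|}$ for some $m$ has measure at most $Ct$. Consequently, for almost every $\xi$ there is $c_\xi>0$ such that
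\begin{equation}\label{dioph}
|m\cdot\gamma|\ge c_\xi\prod_s(2s)^{-\tau|m_s|}\qquad\textrm{for all }m\ne0 .
\end{equation}

Now let us choose
\begin{equation}\label{param}
\sigma=C_0\Lambda'+1,\qquad n_*=\left\lfloor\frac{\ell}{120\,\tau\ln\ell}\right\rfloor,\qquad\delta=\beta^{1/4},\qquad\eta=\beta^{n_*/2}.
\end{equation}
Then $\Lambda'+3n_*\le M$, and $\ln(2\sigma)\le4\ln\ell$ gives $(2\sigma)^{3\tau n_*}\le\beta^{-1/5}$. Moreover, $\eta\le e^{-c\ell^2/\ln\ell}$. In view of \eqref{dim}, we can fix $c_0$ so small that
\begin{equation}\label{Deta}
D\le\eta^{-1/10}.
\end{equation}
This is the condition that determines the energy \eqref{Lambda}.

Let $\mathcal G$ be the set of $\xi$ such that $|m\cdot\gamma|\ge\delta$ for all $m\ne0$ supported in $s\le\sigma$ with $\|m\|\le3n_*$. The number of such $m$ is at most $(2\sigma+1)^{3n_*}\le\beta^{-1/5}$. By \eqref{dioph}, almost every $\xi$ belongs to $\mathcal G$ for all large $N_0$. For $\xi\in\mathcal G$,
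\begin{equation}\label{denom}
|E_J-E_{J'}|\ge\delta\qquad\textrm{if }J\in\mathcal J,\quad0<\|J-J'\|\le3n_* .
\end{equation}
Indeed, either $J-J'$ is supported in $s\le\sigma$, or $J'$ contains a shell $s>\sigma$ and then $E_{J'}>E_J+1$. In the rest of this section $\xi\in\mathcal G$.

\subsection{Recurrence relations}
For an operator $A=AP$ of range $3n_*$, we define
\begin{equation}
\D A=\sum_{J\in\mathcal J}P_JAP_J,\qquad\Gamma A=\sum_{J\in\mathcal J}R_JAP_J,\qquad R_J=\frac{1-P_J}{E_J-H_0}.
\end{equation}
By \eqref{denom}, $\Gamma A$ is well defined. It has the same range as $A$, and
\begin{equation}\label{homol}
[\Gamma A,H_0]=A-\D A,\qquad\D\Gamma A=0 .
\end{equation}

The map $\Gamma$ can be estimated without summing over labels, by the method of \cite{BDM}. Take a smooth function equal to $1/y$ for $|y|\ge1$. This function and its derivative are square integrable, so it has the form $\int f(t)e^{ity}dt$ with an integrable $f$. Comparing matrix elements and using \eqref{denom}, we find
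\begin{equation}
\Gamma A=\frac1\delta\int dt\,f(t)\,e^{-itH_0/\delta}(A-\D A)e^{itH_0/\delta}.
\end{equation}
Thus, $\|\Gamma A\|\le C\|A\|/\delta$.

We will also need derivatives with respect to $\xi_s$. The norm
\begin{equation}
\tn A=\|A\|+\frac\delta M\|\partial A\|
\end{equation}
is submultiplicative, is invariant under Hermitian conjugation and is not increased by $\D$. Differentiation of \eqref{homol} gives $\partial\Gamma A=\Gamma\partial A-\Gamma[\Gamma A,\partial H_0]$. All the states involved have $\Na\le M$, and $\partial H_0=(\partial\gamma_s)\hat J_s$ is bounded by $CM$ on them. Hence,
\begin{equation}\label{Gbound}
\tn{\Gamma A}\le\frac C\delta\tn A .
\end{equation}

Following \cite{Bloch}, we look for $\Omega=\sum\beta^n\Omega_n$ and $Z=\D Z=\sum\beta^nZ_n$ such that $h\Omega=\Omega(H_0+Z)$. Put $\Omega_0=P$ and, for $1\le n\le n_*$,
\begin{equation}\label{rec}
B_n=\sum_{k=1}^nW_k\Omega_{n-k},\qquad Z_n=\D B_n,\qquad\Omega_n=\Gamma\Bigl(B_n-\sum_{k=1}^n\Omega_{n-k}Z_k\Bigr).
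\end{equation}
By induction, $\Omega_n$ has range $3n$, takes values in the subspace $\Na\le M$, and satisfies $\D\Omega_n=0$ for $n\ge1$. Therefore, the argument of $\Gamma$ in \eqref{rec} is annihilated by $\D$, and \eqref{homol} gives
\begin{equation}\label{ordern}
H_0\Omega_n+B_n=\Omega_nH_0+\sum_{k=1}^n\Omega_{n-k}Z_k .
\end{equation}
This is the required equation at the order $\beta^n$.

Let $x=C_2\varepsilon/\delta$ with a sufficiently large constant $C_2\geq2$. For large $N_0$ we have $x\le\beta^{1/2}$. Let us show by induction that
\begin{equation}\label{major}
\beta^n\tn{\Omega_n}\le\frac{x^n}{(n+1)^2},\qquad\beta^n\tn{Z_n}\le\beta^n\tn{B_n}\le\frac{C\varepsilon x^{n-1}}{(n+1)^2}.
\end{equation}
We use the elementary inequality
\begin{equation}\label{conv}
\sum_{k=0}^n\frac1{(k+1)^2(n-k+1)^2}\le\frac{14}{(n+1)^2}.
\end{equation}
Since $\varepsilon\le x/2$, one has $\varepsilon^k\le5\varepsilon x^{k-1}(k+1)^{-2}$. Together with \eqref{Wbounds}, \eqref{conv} and the bounds for $\Omega_0,\dots,\Omega_{n-1}$, this gives the second inequality in \eqref{major}, with $C$ independent of $C_2$. Applying \eqref{conv} once more and using \eqref{Gbound}, we get $\beta^n\tn{\Omega_n}\le C(\varepsilon/\delta)x^{n-1}(n+1)^{-2}$. For large $C_2$ this is the first inequality in \eqref{major}.

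\subsection{Approximate eigenspaces}
Let $\Omega$ and $Z$ now denote the sums over $n\le n_*$. By \eqref{ordern},\footnote{The vectors $\Omega_n\chi$ lie in the domain of $H_0$ and have $\Na\le M$. Such vectors lie in the domain of $h$, because $h-H_0$ is bounded on the subspace $\Na\le M$.}
\begin{equation*}
h\Omega-\Omega(H_0+Z)=\sum_{n=0}^{n_*}\beta^n\Bigl(h-H_0-\sum_{k=1}^{n_*-n}\beta^kW_k\Bigr)\Omega_n-\sum_{\substack{n,k\le n_*\\n+k>n_*}}\beta^{n+k}\Omega_nZ_k .
\end{equation*}
By \eqref{Wbounds}, \eqref{major} and \eqref{conv}, the norm of the right-hand side is at most $Cx^{n_*+1}\le\eta$.

Next, we normalize as in \cite{dC}:
\begin{equation}\label{Sz}
Q=\D(\Omega^\dagger\Omega),\qquad S=\Omega Q^{-1/2},\qquad z=\frac12\left(Q^{1/2}ZQ^{-1/2}+\textrm{h.c.}\right).
\end{equation}
Since $\tn{Q-P}\le Cx$, the powers of $Q$ are given by convergent binomial series. Each $S_J=SP_J$ is an isometry on the image of $P_J$, the operator $z$ commutes with all $P_J$, and
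\begin{equation}\label{zb}
\|S-P\|\le Cx,\qquad\|z\|\le C\varepsilon,\qquad\|\partial z\|\le\frac{C\varepsilon M}\delta\le\beta^{1/2}.
\end{equation}
We have $hS_J=S_J(E_J+Q^{1/2}ZQ^{-1/2})+O(\eta)$ in the operator norm. Multiplying by $S_J^\dagger$, we see that $Q^{1/2}ZQ^{-1/2}P_J$ is Hermitian up to $O(\eta)$. Thus, with $z_J=zP_J$,
\begin{equation}\label{quasi}
\|hS_J-S_J(E_J+z_J)\|\le C\eta .
\end{equation}

\section{Exact solution}
Inequality \eqref{quasi} alone controls the evolution only for $|t|\ll1/\eta$. Levels with distant labels $J$, $J'$ could still be in resonance, and the exact eigenstates would then mix them. We now show that for almost every $\xi$ this does not happen.

\subsection{Separation of the levels}
Let $\mu_{J,i}$ be the eigenvalues of $E_J+z_J$ on the image of $P_J$, in increasing order. The condition to be proved is
\begin{equation}\label{sep}
|\mu_{J,i}-\mu_{J',i'}|>2\eta^{1/2}\qquad\textrm{for all }J\ne J'\textrm{ in }\mathcal J,\textrm{ all }i,i',\textrm{ and all }|X|\le M .
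\end{equation}
Fix $N,J,J',i,i'$ and a shell $s\le\Lambda'$ with $J_s\ne J'_s$. Let us vary $\xi_s$, keeping the other parameters fixed. Each $m\cdot\gamma$ is either constant or monotone in $\xi_s$. Hence the intersection of $\mathcal G$ with this line consists of at most $\beta^{-1/5}+1$ intervals.

On each interval, by \eqref{zb} and the min--max principle, $\mu_{J,i}-E_J$ and $\mu_{J',i'}-E_{J'}$ are Lipschitz with the constant $\beta^{1/2}$. By \eqref{gamma}, the difference $E_J-E_{J'}$ is monotone, with a slope of absolute value at least $c\sigma^{-\alpha}\gg\beta^{1/2}$. So $\mu_{J,i}-\mu_{J',i'}$ is monotone as well, with a slope of absolute value at least $c\sigma^{-\alpha}/2$. By Fubini's theorem, the set of $\xi\in\mathcal G$ where \eqref{sep} fails for this pair has measure at most $C\beta^{-1/5}\sigma^\alpha\eta^{1/2}$.

There are at most $D^2$ pairs and $2M/\beta+1$ values of $N$. By \eqref{Deta}, the total excluded measure is at most $N_0\eta^{3/10}$, which is summable in $N_0$. By the Borel--Cantelli lemma, for almost every $\xi$ both $\xi\in\mathcal G$ and \eqref{sep} hold for all sufficiently large $N_0$. From now on we take such $\xi$ and $N_0$.

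\subsection{Exact eigenspaces}
Let $\Sigma_J$ be the closed $\eta^{1/2}$-neighborhood of the set $\{\mu_{J,i}\}_i$, and let $\Pi_J$ be the spectral projector of $h$ for $\Sigma_J$. By \eqref{sep}, the projectors $\Pi_J$ are mutually orthogonal. By \eqref{zb}, $\Sigma_J\subset[E_J-1,E_J+1]$, so their images lie in the physical subspace.

If $e$ is a unit eigenvector of $E_J+z_J$ with the eigenvalue $\mu$, then $\|(h-\mu)Se\|\le C\eta$ by \eqref{quasi}. The spectral theorem gives $\|(1-\Pi_J)Se\|\le C\eta^{1/2}$. Summing the squares over all $D$ eigenvectors, we obtain for $\tilde S=\sum_J\Pi_JS_J$
\begin{equation}
\|\tilde S-S\|\le CD^{1/2}\eta^{1/2}\le\eta^{2/5}.
\end{equation}
The operator $\tilde S^\dagger\tilde S$ commutes with all $P_J$. Since $\D(S^\dagger S)=P$, it equals $P+O(\eta^{2/5})$. Therefore,
\begin{equation}\label{U}
U=\tilde S(\tilde S^\dagger\tilde S)^{-1/2}
\end{equation}
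is an isometry on the image of $P$, and
\begin{equation}\label{Uprop}
UP_J=\Pi_JUP_J,\qquad\|U-S\|\le C\eta^{2/5},\qquad\|U-P\|<\frac12 .
\end{equation}

It remains to check that no states are missing. By \eqref{markov} and \eqref{Uprop}, $U^\dagger\varphi\ne0$ for every nonzero $\varphi$ in the subspace $h\le\Lambda+1$. This has two consequences.

First, let $E_J\le\Lambda$. A vector in the image of $\Pi_J$ that is orthogonal to the image of $UP_J$ is annihilated by $U^\dagger$, so it vanishes. Hence,
\begin{equation}\label{exact}
UP_JU^\dagger=\Pi_J\qquad\textrm{for }E_J\le\Lambda .
\end{equation}
Second, an eigenvector of $h$ with an eigenvalue outside all $\Sigma_J$ is annihilated by $U^\dagger$. Thus, every eigenvalue not exceeding $\Lambda-1$ lies in some $\Sigma_J$, and then $E_J\le\Lambda$.

Finally, let $G_J=S_J^\dagger\Pi_JS_J=P_J+O(\eta^{2/5})$. Applying $\Pi_J$ to \eqref{quasi}, we find
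\begin{equation}\label{Ez}
P_JU^\dagger(h-E_J)UP_J=G_J^{1/2}z_JG_J^{-1/2}+O(\eta)=z_J+O(\eta^{2/5}).
\end{equation}

\section{Operators $\hat N$, $\hat E$, $\hat{\vec P}$ and the field}
\subsection{Integrals of motion}
Let $P_\Lambda$ be the sum of the $P_J$ with $E_J\le\Lambda$. Consider the space spanned by $|N\rangle\otimes\chi$ with $|X|\le M$ and $\chi=P_\Lambda\chi$. The operators \eqref{U} for different $N$ combine into an isometry $U$ from this space into the Fock space of the gas. Every operator used in its construction commutes with $\sum jb_j^\dagger b_j=\sum ja_j^\dagger a_j$. Together with \eqref{Hh} and \eqref{exact}, this proves the main result.

\medskip
{\em For almost every potential \eqref{pot} and all sufficiently large $N_0$, the image of $U$ is invariant under $\hat H$ and contains all eigenstates with $|X|\le M$ and $h\le\Lambda-1$. In the representation defined by $U$, the particle number, the momentum and the energy are exactly
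\begin{align}\label{Nfin}
\hat N&=N_0+\frac X\beta,\qquad\qquad\hat{\vec P}=\sum_jj\,a_j^\dagger a_j,\\\label{Efin}
\hat E&=\frac{\omega N_0}2+\frac{\omega X}\beta+\frac{\omega X^2}2-\frac\omega2(1+\beta X)+e_B+\sum_j\gamma_ja_j^\dagger a_j+\hat E_{\rm int},
\end{align}
where $\hat E_{\rm int}$ commutes with $\hat N$ and $\hat{\vec P}$, and}
\begin{equation}\label{Jcons}
[\hat E_{\rm int},\hat J_s]=0\qquad\textit{for every shell }s .
\end{equation}

If $X/\beta$ is identified with the operator $\hat N_p$ of \cite{S2}, the terms of the orders $\beta^{-1}$ and $\beta^0$ in \eqref{Efin} reproduce the energy found there.

The operators $U$ and $\hat E_{\rm int}$ have expansions to all orders. Let $U_k$ and $\mathcal E_k$ be the Taylor coefficients of $S$ and $z$ in \eqref{Sz}. They are given by \eqref{rec} and are polynomials in $X$. For each fixed $n$ and large $N_0$,
\begin{equation}\label{exp}
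\Bigl\|\Bigl(U-\sum_{k=0}^n\beta^kU_k\Bigr)P_\Lambda\Bigr\|+\Bigl\|\Bigl(\hat E_{\rm int}-\sum_{k=1}^n\beta^k\mathcal E_k\Bigr)P_\Lambda\Bigr\|\le\beta^{n+1}\ell^{C_n}.
\end{equation}
To prove this, note that by \eqref{Uprop} and \eqref{Ez} it suffices to consider $S$ and $z$. Replace $\beta$ by a complex variable $\lambda$ in the polynomials $\Omega$, $\Omega^\dagger$, $Z$, $Z^\dagger$. By \eqref{major}, $S$ and $z$ are analytic and bounded for $|\lambda|\le c\beta/x$. By Cauchy's inequality, the terms with $k>2n+2$ contribute at most $(Cx)^{2n+3}\le\beta^{n+1}$. For $k\le2n+2$, by \eqref{dioph}, the denominators in \eqref{rec} are at least $\min\{1,c_\xi(2\sigma)^{-3\tau k}\}$. Repeating the estimate of $\Gamma$ with this number in place of $\delta$, we get $\|U_k\|+\|\mathcal E_k\|\le\ell^{C_k}$, and \eqref{exp} follows.

As a consequence, the gas does not thermalize at these energies. Let $\varphi=U\chi$ be a unit $N$-particle vector, and let $P_A=\sum_{J\in A}P_J$ for an arbitrary set $A$ of labels. Then $e^{-i\hat Ht}\varphi=Ue^{-i\hat Et}\chi$, and $\hat E$ commutes with $P_A$. By \eqref{exp} with $n=0$,
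\begin{equation}\label{alltime}
\sup_{t\in\mathbb R}\,\Bigl|\,\|P_Ae^{-i\hat Ht}\varphi\|-\|P_A\varphi\|\,\Bigr|\le\beta\ell^{C}.
\end{equation}
Thus, the joint distribution of all Bogolyubov shell numbers keeps its initial form, up to this error, for all times.

\subsection{Nonlinear corrections to the field}
By \eqref{bare}, the matrix elements of the Heisenberg field between the states in the image of $U$ are given exactly by
\begin{align}\label{field}
U^\dagger\hat\Psi(t,\vec x)U&=L^{-3/2}\,e^{i\hat Et}\,e^{i\beta Y}\,\Phi(\vec x)\,e^{-i\hat Et},\\\nonumber
\Phi(\vec x)&=P_\Lambda U(X-\beta)^\dagger\Bigl(\sqrt{N-\Nb}+\sum_jb_je^{ij\vec x}\Bigr)U(X)P_\Lambda,
\end{align}
provided that both $N$ and $N-1$ lie in the interval under consideration. The expansion of the bracket is $\beta^{-1}+\sum_{k\geq0}\beta^kF_k$ with
\begin{equation}
F_0=\frac X2+\sum_jb_je^{ij\vec x},\qquad F_1=-\frac\Nb2-\frac{X^2}8,\qquad F_2=\frac{X\Nb}4+\frac{X^3}{16}.
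\end{equation}
Multiplying the series, we obtain the coefficients $\Phi_k$ of $\Phi$. For any square-integrable function $f$, each fixed $n$ and large $N_0$,
\begin{equation}\label{fieldexp}
\Bigl\|\int d^3x\,f(\vec x)\Bigl(\Phi-\frac{P_\Lambda}\beta-\sum_{k=0}^n\beta^k\Phi_k\Bigr)\Bigr\|\le\beta^{n+1}\ell^{C_n}\|f\|_{L^2}.
\end{equation}
Indeed, the smeared bracket and its adjoint are bounded by $C\sqrt{N_0}\|f\|_{L^2}$ on the images of $U$ and $S$. So, by \eqref{Uprop}, replacing $U$ by $S$ costs less than any power of $\beta$. The image of $S$ lies in the subspace $\Na\le M$, where the square root is expanded as in the Appendix, and the expansion of $S$ was estimated in Section~7.1. Since time enters \eqref{field} only through unitary factors, the error \eqref{fieldexp} is the same for all $t$.

Formulas \eqref{rec} and \eqref{Sz} give
\begin{align}
U_1P_J&=R_JW_1P_J,\\
U_2P_J&=R_J\left(W_2+W_1R_JW_1-R_JW_1P_JW_1\right)P_J-\frac12P_JW_1R_J^2W_1P_J .
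\end{align}
Let a prime denote $\partial/\partial X$. Using $U^\dagger U=1$ and $U_1''=0$, we find $\Phi_0=F_0$ and
\begin{align}
\Phi_1&=F_1+U_1^\dagger F_0+F_0U_1-(U_1')^\dagger,\\\nonumber
\Phi_2&=F_2+U_1^\dagger F_1+F_1U_1+U_2^\dagger F_0+F_0U_2+U_1^\dagger F_0U_1\\
&\quad-(U_1')^\dagger(F_0+U_1)-(U_2')^\dagger,
\end{align}
where the projectors $P_\Lambda$ on both sides are omitted. These are the first and the second nonlinear corrections.

A series of the type considered in \cite{S2} appears if the exponentials in \eqref{field} are also expanded in $\beta$. Its first terms are
\begin{equation*}
L^{-3/2}e^{-i\omega t}\Bigl(\frac1\beta+iY+\Bigl(\frac12-i\omega t\Bigr)X+\sum_je^{ij\vec x}\bigl(c_je^{-i\gamma_jt}a_j-d_je^{i\gamma_jt}a_{-j}^\dagger\bigr)\Bigr),
\end{equation*}
which is the linear solution with the two nonoscillation modes. The terms growing with $t$ arise only from this additional expansion.

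\subsection{Interaction Hamiltonian}
The first two terms of $\hat E_{\rm int}$ are
\begin{equation}\label{E12}
\mathcal E_1=X\sum_ju_j\left(\frac{|j|^2}{\gamma_j}\Bigl(a_j^\dagger a_j+\frac12\Bigr)-\frac12\right),\qquad\mathcal E_2P_J=P_J\left(W_2+W_1R_JW_1\right)P_J,
\end{equation}
with $W_1$, $W_2$ given by \eqref{W1}, \eqref{W2}. The cubic terms do not contribute to $\mathcal E_1$ because they change $\Na$. So $\mathcal E_1$ only describes the dependence of the Bogolyubov energies on $N$, and quasi-particles first interact through $\mathcal E_2$.

Let us show that the shell numbers in \eqref{Jcons} cannot be replaced by the individual numbers $a_j^\dagger a_j$. Take
\begin{equation*}
k=(-1,r,0),\quad k'=(1,0,r),\quad p=(1,r,0),\quad p'=(-1,0,r),\quad q=p-k=(2,0,0).
\end{equation*}
The states $|k,k'\rangle$ and $|p,p'\rangle$ have the same $J$ and the same momentum. We calculate $\langle p,p'|\mathcal E_2|k,k'\rangle$ for $r\to\infty$, recalling that $u_j\to0$, $c_j\to1$ and $d_j\to0$ for large $j$.

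In $W_2$ only $K_4$ contributes, and its matrix element tends to $u_q$. In $W_1R_JW_1$ only the cubic terms contribute, through six intermediate states. Four of them contain a quasi-particle with the momentum $\pm(k+k')$ or $\pm(p-k')$. Their vertices involve $u_j$ only at large $j$ and tend to zero. Their denominators stay away from zero, the smallest being $2\gamma_k-\gamma_{k+k'}\to2$. The other two states are $|k',p,-q\rangle$ and $|k,p',q\rangle$. Each has the denominator $-\gamma_q$ and two vertices tending to $u_q(c_q-d_q)$. As a result,
\begin{equation}
\lim_{r\to\infty}\langle p,p'|\mathcal E_2|k,k'\rangle=u_q-\frac{2u_q^2|q|^2}{\gamma_q^2}=\frac{2u_q}{2+u_q},
\end{equation}
which is positive for almost every $\xi$.

Fix a large $r$ and take $N=N_0$. Then $\beta^{-2}\hat E_{\rm int}P_J\to\mathcal E_2P_J$ on a fixed finite-dimensional space, and $|k,k'\rangle$ is not an eigenvector of $\mathcal E_2$. Hence this state is not a limit of exact eigenstates. No isometry tending to the identity can therefore make the energy a function of the individual occupation numbers.

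\section{Conclusion}
For almost every potential \eqref{pot}, the diagonal form of the particle number and the momentum found in \cite{S2} is exact up to the energy \eqref{Lambda}. The energy cannot be made diagonal at the order $\beta^2$, but it commutes exactly with all shell numbers. The field is given by \eqref{field}, which contains all nonlinear corrections and holds at all times.

The result has several limits. The box is fixed, and the Fourier coefficients of the potential are nonnegative and summable, which excludes the contact potential. A set of potentials of measure zero is also excluded, and the required size of $N_0$ depends on the potential. If $\Lambda$ is kept fixed, this exclusion is unnecessary: one replaces $P_J$ by the eigenprojectors of $H_0$ and obtains essentially the expansion of \cite{BPS}. The series in $\beta$ are proved to be asymptotic, and their convergence is not claimed.

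The energy \eqref{Lambda} comes from comparing the number of states, $e^{C\Lambda^{3/5}}$, with the accuracy $e^{-c\ell^2/\ln\ell}$ of perturbation theory. Whether the shell numbers cease to be conserved above this scale remains an open question.

\section*{Appendix}
Here we prove the properties of $W_n$ stated in Section~4. Let $T_q=\sum_lb_{l-q}^\dagger b_l$ and $T_0=\Nb$. Then
\begin{equation}\label{K34}
K_3=\sum_qu_qb_q^\dagger T_q,\qquad K_4=\frac12\sum_qu_q\left(T_q^\dagger T_q-\Nb+b_q^\dagger b_q\right).
\end{equation}
The coefficients $c_j$ are bounded, and $0\le d_j\le u_j/(2|j|^2)$ is square summable. The usual bounds for linear and quadratic operators in Fock space give
\begin{equation}\label{basic}
\|A\chi\|\le C\|(\Na+1)\chi\|\qquad\textrm{for }A=b_q,\ b_q^\dagger,\ T_q,\ T_q^\dagger,\ \Nb,
\end{equation}
uniformly in $q$. A shell contains at most $Cs$ momenta, so $\partial c_j$ is bounded and $\sum_j(|\partial d_j|^2+|\partial u_j|)\le C$. Thus, \eqref{basic} also holds for $\partial A$. Each of these operators changes $\Na$ by at most two. Consequently, a product of $p\le2M$ of them, or of factors $X$, is bounded by $(CM)^p$ on the subspace $\Na\le M$.

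The series of $f_1,f_2,f_3$ are the Taylor series in $\lambda$, taken at $\lambda=\beta$ and $\nu=\Nb$, of the functions
\begin{equation}
g_1=1+\lambda X-\lambda^2\nu,\qquad g_2=\sqrt{g_1(g_1-\lambda^2)},\qquad g_3=\sqrt{g_1}.
\end{equation}
These functions are analytic and bounded for $|\lambda|\le1/10$, $|X|\le2$, $|\nu|\le2$. By Cauchy's inequality, the coefficient of $\lambda^n$ is a combination of monomials $X^a\nu^b$, $a+2b\le n$, whose coefficients have absolute sum at most $C^{n+1}$. Hence $W_n$ has degree at most $n+2\le3n$ in $a_j$, $a_j^\dagger$, which gives its range. It is also a sum of products of at most $n+2$ of the factors above, with total weight at most $C^n$. The bound $(CM)^{n+2}$ for each product and the Leibniz rule give the first inequality in \eqref{Wbounds}.

For the remainder, let $\nu$ be a nonnegative integer and put $\rho=\frac14(|X|+\nu+1)^{-1}$. The functions $g_i$ are analytic and bounded by $2$ for $|\lambda|\le\rho$. If $\beta\le\rho/2$, then $f_i=g_i(\beta)$, and the remainder after the terms of order below $n$ is at most $4(\beta/\rho)^n$. If $\beta>\rho/2$, then $|f_i|\le2$, and the Taylor polynomial is at most $4(2\beta/\rho)^n$. In both cases the remainder is at most
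\begin{equation}\label{rem}
6\bigl(8\beta(|X|+\nu+1)\bigr)^n .
\end{equation}
We apply this bound with $\nu=\Nb$, by the spectral theorem, to the terms of
\begin{equation*}
h-H_0=(f_1-1)K_1+\bigl(K_2(f_2-1)+\beta K_3f_3+\textrm{h.c.}\bigr)+\beta^2K_4,
\end{equation*}
using it with $n-1$ in place of $n$ for $f_3$. The operators $K_1,\dots,K_4$ and their adjoints are bounded relative to $(\Nb+1)^2$ and change $\Nb$ by at most two. The remainder of $h$ on a unit vector $\chi$ with $\Na\le M$ is therefore at most
\begin{equation*}
(C\beta)^n\|(|X|+\Nb+1)^{n+2}\chi\|\le(C\beta)^n(CM)^{n+2}.
\end{equation*}
After enlarging the constant in $\varepsilon$, this is the second inequality in \eqref{Wbounds}.

\end{document}
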